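# A short proof of the Galilean symmetry of the KdV hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Yang proved that an explicit change of times, together with a Gaussian factor, preserves KdV tau-functions, and hence gives a Galilean symmetry of the KdV hierarchy. We prove this from the definition by applying one derivation to the Hirota integrand and integrating by parts once. No result from the theory of integrable systems is used. As a supplement, we give a short proof of their application, the BGW–NBI correspondence, including its constant term.

## 1. The theorem

Let $K$ be a commutative $\mathbb Q$-algebra with an invertible element $\epsilon$, for example $\mathbb C((\epsilon))$. Let $t=(t_0,t_1,\dots)$ and $t'=(t'_0,t'_1,\dots)$ be variables, and write $\partial_k=\partial/\partial t_k$. With $(-1)!!=1$, put

$$
a_k=\epsilon\,\frac{(2k-1)!!}{z^{2k+1}},\qquad
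\xi=\frac1\epsilon\sum_{k\ge0}(t_k-t'_k)\frac{z^{2k+1}}{(2k+1)!!}.
$$

A series $\tau\in K[[t]]$ is a *KdV tau-function* if it satisfies the Hirota equations

$$
\operatorname{res}\; z^{2p}\,\tau(t-a)\,\tau(t'+a)\,e^{\xi}=0\qquad(p\ge0), \tag{1}
$$

where $\operatorname{res}$ is the coefficient of $z^{-1}$. This covers both formal settings of [XY, §2], after a factor independent of $t$ is removed.

A series $u\in K[[t]]$ *solves the KdV hierarchy* if $L=\epsilon^2\partial_0^2+2u$ satisfies

$$
\epsilon\,\partial_kL=\frac1{(2k+1)!!}\big[(L^{k+1/2})_+,L\big]\qquad(k\ge0). \tag{2}
$$

The factor $\epsilon$ on the left is suppressed in [XY] and plays no role in the proof.

Define $G=(G_0,G_1,\dots)$ and $Q$ by

$$
G_n(t)=\sum_{k\ge0}\frac{q^k}{k!}\,t_{n+k},\qquad
Q(t)=\frac12\sum_{i,j\ge0}\frac{q^{i+j+1}}{i+j+1}\frac{t_it_j}{i!\,j!}
=\frac12\int_0^q\Big(\sum_{k\ge0}t_k\frac{s^k}{k!}\Big)^2ds .
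$$

In [XY] these are called $\mathbf t^{\rm G}$ and $g$.

**Main Theorem** ([XY, Theorems 2 and 1]). *Let $q$ be an indeterminate or any element of $K$.*

*(a) If $\tau$ is a KdV tau-function, then so is $\tilde\tau(t)=\tau(G(t))\,e^{Q(t)/\epsilon^2}$.*

*(b) If $u$ solves the KdV hierarchy, then so does $\tilde u(t)=u(G(t))+q$.*

### Previous proofs

I know of three routes to (a).

1. **Transforming the residue.** The direct proof in [XY, §2] rewrites each factor of (1) in the variable $w=\sqrt{z^2-2q}$. It combines six transformation formulas, cancels the integrals and logarithms that arise, and changes variables in the residue. This is the simplest self-contained proof I know. Givental [G, §5] gives general conjugation formulas for vertex operators of this kind.
2. **Matrix resolvents.** The second proof in [XY, §2] relies on the formulas of [BDY, DYZ] for the logarithmic derivatives of a tau-function.
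3. **The Sato Grassmannian.** The transformation comes from the $GL(\infty)$ symmetry of the KP hierarchy and respects the KdV reduction; see [KS], [XY, Remark 2] and the proof of [AN, Proposition 3.4]. This is quick to state because the work lies in the quoted theory of that group action.

Xu and Yang deduce (b) from (a) and the theorem that every solution has a tau-function. The Galilean symmetry of solutions also appears in [M], and in infinitesimal form in [DZ].

### What is new

The contribution is the proof. The argument for (a) in §2 uses three one-line identities, the product rule, and the fact that a derivative has zero residue. Unlike route 1, it never computes the transformed integrand, so it needs no square root, logarithm or change of variable. Unlike routes 2 and 3, it quotes no theorem.

The idea behind it is classical: the string operator translates the spectral parameter [KS, G]. Identity (6) below is a form of the commutation relation between that operator and vertex operators. The observation here is that this identity can be read off from the explicit formula for $\tilde\tau$, and that it alone proves the theorem.

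Part (b) is proved independently, without tau-functions, by the binomial theorem. Shifting the Lax operator by a constant is a familiar device; compare [Ka, Theorem 2.4] for KP.

Section 3 treats the application [XY, Theorem 3] and is not needed for the Main Theorem. Its new ingredient is an elementary evaluation of the constant term. The extensions to Frobenius manifolds in [XY, §5] are not considered.

## 2. Proof of the Main Theorem

### Part (a)

Treat $q$ as an indeterminate, and consider the derivations

$$
D=\sum_{k\ge0}\Big(t_{k+1}\frac{\partial}{\partial t_k}+t'_{k+1}\frac{\partial}{\partial t'_k}\Big),
\qquad
V=\frac{\partial}{\partial q}+\frac1z\frac{\partial}{\partial z}-D .
$$

Let $y$ be either $t-a$ or $t'+a$. Since $z^{-1}\partial_za_k=-a_{k+1}$, we have $Vy_k=-y_{k+1}$. Equivalently, $Y(s)=\sum_k y_ks^k/k!$ satisfies $VY=-\partial_sY$. Therefore

$$
V\,G_n(y)=\sum_{k\ge1}\frac{q^{k-1}}{(k-1)!}\,y_{n+k}-\sum_{k\ge0}\frac{q^k}{k!}\,y_{n+k+1}=0, \tag{3}
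$$

$$
V\,Q(y)=\tfrac12Y(q)^2-\int_0^qY\,\partial_sY\,ds=\tfrac12y_0^2, \tag{4}
$$

$$
\epsilon\,V\xi=\sum_{k\ge0}\frac{(t_k-t'_k)z^{2k-1}}{(2k-1)!!}-\sum_{k\ge0}\frac{(t_{k+1}-t'_{k+1})z^{2k+1}}{(2k+1)!!}=\frac{t_0-t'_0}{z}. \tag{5}
$$

Let $I=\tilde\tau(t-a)\,\tilde\tau(t'+a)\,e^\xi$. By (3), $V$ annihilates both factors $\tau(G(y))$ of $I$. By (4) and (5),

$$
VI=\Big(\frac{(t_0-\epsilon/z)^2+(t_0'+\epsilon/z)^2}{2\epsilon^2}+\frac{t_0-t_0'}{\epsilon z}\Big)I
=\Big(\frac{t_0^2+(t_0')^2}{2\epsilon^2}+\frac1{z^2}\Big)I .
$$

In other words,

$$
\partial_qI=S\,I-\partial_z(I/z),\qquad S=D+\frac{t_0^2+(t_0')^2}{2\epsilon^2}. \tag{6}
$$

The operator $S$ involves neither $z$ nor $q$. Put $R_p=\operatorname{res}z^{2p}I$. Multiplying (6) by $z^{2p}$ and integrating by parts gives

$$
\partial_qR_p=S\,R_p+2p\,R_{p-1}\qquad(p\ge0), \tag{7}
$$

where the last term is absent for $p=0$.

By (1), every $R_p$ with $p\ge0$ is divisible by $q$. If all of them are divisible by $q^m$, then by (7) all of them are divisible by $q^{m+1}$. Hence they all vanish, which is (1) for $\tilde\tau$. ∎

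*Remark on the formal series.* Give $z^{-1}$ degree $1$, give $t_k$ and $t'_k$ degree $2k+1$, and give $q$ degree $0$. Each homogeneous part of $G_n(y)$ and of $Q(y)$ is a polynomial, $G_n(y)$ starts in degree $2n+1$, and $V$ does not lower degrees. So the substitutions and the chain rule are valid degree by degree. Since $e^\xi\in K[z][[t,t']]$, we have $I\in K[q]((z^{-1}))[[t,t']]$. All coefficients are polynomials in $q$, so $q$ may be given any value in $K$.

### Part (b)

Put $c_k=1/(2k+1)!!$, extended to negative $k$ by $c_{k-1}=(2k+1)c_k$, and let $A_k(L)=c_kL^{k+1/2}$. The binomial series for $(L+2q)^{k+1/2}$ reads

$$
A_k(L+2q)=\sum_{j\ge0}\frac{q^j}{j!}\,A_{k-j}(L).
$$

The terms with $j>k$ have negative order, so they do not contribute to $A_k(L+2q)_+$.

Since $\partial_0G_n=\delta_{n0}$, the substitution $t\mapsto G(t)$ commutes with $\partial_0$, and hence with the operations on the right of (2). Let $M=\epsilon^2\partial_0^2+2u(G(t))$. The Lax operator of $\tilde u$ is $\tilde L=M+2q$, and the chain rule gives

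$$
\epsilon\,\partial_k\tilde L=\sum_{j=0}^k\frac{q^j}{j!}\,\big[A_{k-j}(M)_+,M\big]=\big[A_k(\tilde L)_+,\tilde L\big].
$$

This is (2) for $\tilde u$. ∎

*Remark.* Identities (3) and (4) also hold for $y=t$. They give $\partial_q\tilde u=D\tilde u+1$ and $\partial_q\tilde\tau=(D+t_0^2/2\epsilon^2)\tilde\tau$. These equations determine their solutions recursively in powers of $q$. Thus $\tilde u$ and $\tilde\tau$ are the flows of the infinitesimal Galilean symmetry, which recovers [XY, Propositions 1 and 3].

## 3. Supplement: the BGW–NBI correspondence

### 3.1 Standard inputs

From now on $q=x^2/4\ne0$. We use three standard facts.

**KdV** [D, BDY]. If $e^F$ is a KdV tau-function, then $u=\epsilon^2\partial_0^2F$ solves the evolution equations (2). So $u$ is determined by its restriction to the line $t=(X,0,0,\dots)$. The series $\Omega_k=\epsilon^2\partial_0\partial_kF$ satisfy the Lenard recursion

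$$
(2k+1)\,\partial_0\Omega_k=\Big(2u\,\partial_0+(\partial_0u)+\frac{\epsilon^2}4\partial_0^3\Big)\Omega_{k-1}\qquad(k\ge1). \tag{8}
$$

**Generalized Brézin–Gross–Witten function** [MMS, A]. The series $F=\log Z^{\rm gBGW}$ has the properties

$$
e^F\text{ is a KdV tau-function},\qquad F(0)=0,\qquad EF=-\frac1{16}-\frac{q}{2\epsilon^2}, \tag{9}
$$

where $E=\sum_k(k+\frac12)(t_k-\delta_{k0})\partial_k$.

**Witten–Kontsevich function** [W, Ko]. Let $F_g^{\rm WK}$ be the generating series of the integrals $\int_{\overline{\mathcal M}_{g,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}$. Then $\exp\sum_g\epsilon^{2g-2}F_g^{\rm WK}$ is a KdV tau-function. The integrals vanish unless $\sum(k_i-1)=3g-3$, and they satisfy the string and dilaton equations, written out in (10) and (11) below.

### 3.2 Statement

Put $b_0=0$ and $b_k=(2k-1)!!\,(-2q)^{-k}$ for $k\ge1$. Following [XY, Definition 1], the non-abelian Born–Infeld (NBI) partition function is $Z^{\rm NBI}=e^\Phi$, where

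$$
\Phi=\sum_{g\ge0}\epsilon^{2g-2}\Phi_g,\qquad \Phi_g(r)=F_g^{\rm WK}(t)\big|_{t_k=r_k+b_k+\delta_{k1}} .
$$

The substitution has the following meaning. By the dimension constraint and the dilaton equation, each Taylor coefficient of $F_g^{\rm WK}$ at $(0,t_1,t_2,\dots)$ is a polynomial in $(1-t_1)^{-1},t_2,t_3,\dots$. The only exception is the constant term $-\frac1{24}\log(1-t_1)$ in genus one. These expressions are evaluated at $1-t_1=1/(2q)$ and $t_k=b_k$ for $k\ge2$. In particular,

$$
\Phi_0(0)=0,\qquad \Phi_1(0)=\tfrac1{24}\log(2q),\qquad \partial_j\Phi_g(0)=0\ \text{ for } j>3g-2 .
$$

The Hirota equations are translation invariant. Coefficient by coefficient, they and the string and dilaton equations are polynomial identities in $(1-t_1)^{\pm1},t_2,\dots$, so they survive the evaluation. Thus $e^{\Phi-\Phi(0)}$ is a KdV tau-function, and

$$
\sum_k(r_{k+1}+b_{k+1})\,\partial_k\Phi=-\frac{r_0^2}{2\epsilon^2}, \tag{10}
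$$

$$
\sum_k(r_k+b_k)\,\partial_k\Phi_g=(2-2g)\Phi_g-\frac{\delta_{g1}}{24}, \tag{11}
$$

$$
\sum_k(k+\tfrac12)(r_k+b_k)\,\partial_k\Phi=-\frac1{16}. \tag{12}
$$

Equation (12) is the dilaton equation combined with the dimension constraint.

**Theorem** ([XY, Theorem 3]). *Let $C(t)=\sum_{k\ge0}\frac{q^{k+1}t_k}{(k+1)!\,(2k+1)}$, and let $B_n$ be the Bernoulli numbers. Then*

$$
\log Z^{\rm gBGW}(t)=\Phi(G(t))-\Phi(0)+\frac{C(t)+Q(t)}{\epsilon^2}, \tag{13}
$$

$$
\Phi_g(0)=\frac{(-1)^gB_{2g}}{2g(2g-2)}\,(2q)^{1-g}\qquad(g\ge2). \tag{14}
$$

We convert these formulas to the notation of [XY] in §3.5.

Alexandrov and Norbury [AN, Proposition 3.4] also prove the correspondence, and they credit its form up to normalization to Ambjørn and Chekhov. Our proof of (13) follows the strategy of [XY] and [AN]: check that both sides satisfy (9).

Formula (14) is equivalent to a conjecture of Kazarian and Norbury [KN]. It was proved by Yang and Zhang [YZ] through the Hodge–BGW correspondence, and in [CGG] through topological recursion. Xu and Yang obtain it from a structure theorem for all genera quoted from [YZ]. Xiong and Zhou [XZ, §8] recently remarked that they know no simple proof. We derive it from the formula for sums of powers.

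### 3.3 Proof of (13)

Let $F$ be the right side of (13), so that $F(0)=0$. Since $C$ is linear, the factor $e^{C/\epsilon^2}$ multiplies the integrand of (1) by a series independent of $z$. Hence $e^F$ is a tau-function by the Main Theorem.

Put $T(s)=\sum t_ks^k/k!$. Then $ET=s\,\partial_sT+\frac12(T-1)$, $G_k=T^{(k)}(q)$ and $Q=\frac12\int_0^qT^2ds$. We obtain

$$
EG_k=qG_{k+1}+(k+\tfrac12)G_k-\tfrac12\delta_{k0},
$$

$$
EQ=\frac q2G_0^2-\frac12\int_0^qT\,ds,\qquad EC=\frac12\int_0^qT\,ds-\frac q2 .
$$

Add $q$ times (10) to (12), and use $qb_{k+1}+(k+\frac12)b_k=-\frac12\delta_{k0}$. At $r=G(t)$ the result is

$$
E\big(\Phi(G(t))\big)=-\frac1{16}-\frac{qG_0^2}{2\epsilon^2}.
$$

Adding $\epsilon^{-2}(EC+EQ)$ shows that $F$ satisfies (9).

It remains to see that (9) determines $F$. On the line $t=(X,0,\dots)$ it gives

$$
\epsilon^2\partial_0F=\frac{q+\epsilon^2/8}{1-X},\qquad u=\frac{q+\epsilon^2/8}{(1-X)^2}. \tag{15}
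$$

So $u$ is determined. For $n\ge1$, let $f(X)$ be the restriction of $\partial_{k_1}\cdots\partial_{k_n}F$ to this line, and let $d=\sum(2k_i+1)$. Differentiating the last equation of (9) gives $(1-X)f'=d\cdot f$, so

$$
f(X)=f(0)\,(1-X)^{-d}. \tag{16}
$$

Hence $\partial_{k_1}\cdots\partial_{k_n}u(0)=\epsilon^2d(d+1)f(0)$. So $u$ determines every Taylor coefficient of $F$. ∎

### 3.4 Proof of (14)

The plan is to compute $\partial_kF(0)$, interpolate in $k$, and evaluate at $k=-\frac12$.

By (16), on the line we have $\Omega_k=\omega_k(1-X)^{-2k-2}$ with $\omega_k=(2k+1)\epsilon^2\partial_kF(0)$. Equations (8) and (15) give

$$
\omega_0=q+\frac{\epsilon^2}8,\qquad (k+1)\,\omega_k=\Big(q+\frac{\epsilon^2}2\big(k+\tfrac12\big)^2\Big)\omega_{k-1}.
$$

With $h=\epsilon^2/(2q)$, this yields the known one-point formula (cf. [DYZ])

$$
\epsilon^2\partial_kF(0)=\frac{q^{k+1}}{(k+1)!\,(2k+1)}\prod_{j=0}^k\Big(1+h\big(j+\tfrac12\big)^2\Big).
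$$

On the other hand, differentiating (13) gives

$$
\epsilon^2\partial_kF(0)=\frac{q^{k+1}}{(k+1)!\,(2k+1)}+\frac{q^k}{k!}\sum_{g\ge1}\epsilon^{2g}P_g(k),
$$

where $P_g$ is the polynomial

$$
P_g(k)=\sum_{j=0}^{3g-2}q^{-j}\,k(k-1)\cdots(k-j+1)\;\partial_j\Phi_g(0).
$$

Comparing the two expressions, for all integers $k\ge0$ we have

$$
\prod_{j=0}^k\Big(1+h\big(j+\tfrac12\big)^2\Big)=1+\frac{(k+1)(2k+1)}q\sum_{g\ge1}\epsilon^{2g}P_g(k). \tag{17}
$$

Taking $k=0$ shows that $\partial_0\Phi_g(0)=P_g(0)=0$ for $g\ge2$. For $j\ge1$, the value of $q^{-j}k(k-1)\cdots(k-j+1)$ at $k=-\frac12$ is exactly $b_j$. So (11) at $r=0$ says

$$
P_g(-\tfrac12)=(2-2g)\,\Phi_g(0)\qquad(g\ge2). \tag{18}
$$

The Bernoulli polynomials satisfy $\sum_{j=0}^k(j+\frac12)^{2m}=B_{2m+1}(k+\frac32)/(2m+1)$. The left side of (17) therefore equals

$$
\exp\sum_{m\ge1}\frac{(-1)^{m-1}h^m}{m}\,\frac{B_{2m+1}(k+\frac32)}{2m+1}.
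$$

In this form, the coefficient of each power of $\epsilon$ on either side of (17) is a polynomial in $k$. So the equality holds identically in $k$, and we may differentiate it at $k=-\frac12$.

For $m\ge1$ we have $B_{2m+1}(1)=0$ and $B'_{2m+1}(1)=(2m+1)B_{2m}$. The factor $(k+1)(2k+1)$ vanishes at $k=-\frac12$ and has derivative $1$ there. Hence

$$
\sum_{m\ge1}\frac{(-1)^{m-1}B_{2m}}{m}\,h^m=\frac1q\sum_{g\ge1}\epsilon^{2g}P_g(-\tfrac12).
$$

Thus $P_g(-\frac12)=(-1)^{g-1}q\,(2q)^{-g}B_{2g}/g$. Together with (18), this is (14). ∎

### 3.5 The form stated by Xu and Yang

They put $Z^{\rm cBGW}=e^{B(x,\epsilon)}Z^{\rm gBGW}$, where

$$
B(x,\epsilon)=\frac{\beta}{\epsilon^2}+\frac1{12}\log\Big(-\frac x2\Big)+\sum_{g\ge2}\frac{(-1)^gB_{2g}}{2g(2g-2)}\Big(\frac{2\epsilon^2}{x^2}\Big)^{g-1},
\qquad \beta=\frac{x^2}4\log\Big(-\frac x2\Big)-\frac{3x^2}8 .
$$

Take the branch $\log(2q)=\log2+2\log(-x/2)$, as is implicit in their statement. Then (14) and the values of $\Phi_0(0)$ and $\Phi_1(0)$ give $B(x,\epsilon)=\Phi(0)+\beta/\epsilon^2-\frac{\log2}{24}$. So (13) becomes

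$$
Z^{\rm cBGW}(t)=Z^{\rm NBI}(G(t))\,\exp\Big(-\frac{\log2}{24}+\frac{\beta+C(t)+Q(t)}{\epsilon^2}\Big).
$$

This is their first identity.

For the second, substitute the inverse map $t=G(r)|_{q\to-q}$, that is, $T(s)=\sum r_k(s-q)^k/k!$. The integral formula for $Q$ gives $-Q(t)=Q(r)|_{q\to-q}$, which is their $M_2$. From $\frac1{(k+1)(2k+1)}=\int_0^12(1-v)v^{2k}dv$ we get

$$
-C(t)=\sum_{n\ge0}\frac{(-q)^{n+1}r_n}{n!}\int_0^12(1-v)(1-v^2)^n\,dv
=\sum_{n\ge0}\Big(\frac{2^{n+1}(n+1)!}{(2n+1)!!}-1\Big)\frac{(-q)^{n+1}r_n}{(n+1)!},
$$

which is their $M_1$. This gives their second identity.
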